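\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}

\title[Time-frequency concentration for compact windows]
{An elementary approach to nonlinear time-frequency concentration
for compact windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the local $L^p$ concentration of Cohen's class distributions
with a compact window operator. Svela and Trapasso proved that the
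concentration functional is sequentially weakly continuous, that optimizers
exist, and that maximizing sequences are precompact when the window is
nonzero. We give a shorter proof of the full theorem, which needs neither
trace class duality nor density points. Phase space enters only as a measure
space, so the proof applies to any dominated measurable family of compact
operators. We also give a direct proof of their partial converse, previously
obtained from a Tauberian theorem for operators.
\end{abstract}

\subjclass[2020]{81S30, 42B10, 47B07, 94A12}
\keywords{Time-frequency concentration, optimization, Cohen's class,
compact operators}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Concentration problems for the Cohen class}
A time-frequency distribution describes how the energy of a signal is spread
over phase space. The quadratic distributions obtained by convolving the
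Wigner distribution with a kernel form the \textit{Cohen class}~\cite{Cohen}.
Building on Werner's quantum harmonic analysis (QHA)~\cite{Werner}, Luef and
Skrettingland~\cite{LS19} showed that this class can be indexed by operators
instead of kernels. For $z=(x,\xi)\in\rdd$, let
$\pi(z)f(y)=e^{2\pi i\xi\cdot y}f(y-x)$. The distribution of $f\in L^2(\rd)$
associated with a bounded \textit{window operator} $S$ is
\[
  Q_Sf(z)\coloneqq\langle\alpha_z(S)f,f\rangle,
  \qquad \alpha_z(S)\coloneqq\pi(z)S\pi(z)^*.
\]
Rank-one projections give the spectrograms, and a multiple of the parity
operator gives the Wigner distribution.

Given $1\le p<\infty$ and a measurable set $\Omega\subset\rdd$ with
$0<|\Omega|<\infty$, the concentration problem asks for a unit vector
realizing
\begin{equation}\label{Problem}
  \Lambda_{p,\Omega}(S)\coloneqq\sup_{\|f\|_{L^2}=1}J_S(f),
  \qquad
  J_S(f)\coloneqq\left(\int_\Omega|Q_Sf(z)|^p\dd z\right)^{1/p}.
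\end{equation}
Nicola, Romero and Trapasso~\cite{NRT} solved the analogous existence problem
for the ambiguity function by concentration compactness, and also treated the
short-time Fourier transform with a fixed window. The Wigner and Born--Jordan
distributions were then studied by Stra, Svela and
Trapasso~\cite{SST-W,SST-BJ}.

\subsection{The QHA viewpoint}
The case of an arbitrary compact window was settled by Svela and
Trapasso~\cite[Theorem~1.1]{ST}, whose proof is the only one we know of. It
lifts a weakly convergent sequence $f_n$ to the rank-one operators
$f_n\otimes f_n$, which converge weak-* in the trace class
\cite[Lemma~3.1]{ST}. Werner's Young inequality and dominated convergence
then give the weak continuity of $J_S$. A second lemma
\cite[Lemma~2.5]{ST} shows that $\Lambda_{p,\Omega}(S)>0$ for $S\ne0$, by
shifting a test function to a Lebesgue density point of $\Omega$ and using
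the continuity of its distribution. Finally, the weak limit of a maximizing
sequence is shown to be nonzero, and then to have norm one by a rescaling
argument.

\subsection{Main results}
Our purpose is to prove the same statement with fewer steps and fewer tools.

\begin{theorem}[Svela--Trapasso]\label{thm:main}
Fix $1\le p<\infty$, a measurable set $\Omega\subset\rdd$ with
$0<|\Omega|<\infty$, and a compact operator $S$ on $L^2(\rd)$.
\begin{enumerate}
\item If $f_n\wto f$ in $L^2(\rd)$, then $J_S(f_n)\to J_S(f)$.
\item The supremum in \eqref{Problem} is attained.
\item If $S\neq0$, every sequence of unit vectors with
$J_S(f_n)\to\Lambda_{p,\Omega}(S)$ has a subsequence that converges in
$L^2(\rd)$ to a maximizer.
\end{enumerate}
\end{theorem}

The proof is a dozen lines long and needs no auxiliary lemma. It differs
from the one in~\cite{ST} in three respects.
\begin{itemize}
\item We never leave $L^2(\rd)$, so the trace class, its duality with the
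compact operators and Young's inequality are not used.
\item Positivity of the supremum comes from the fact that $\Omega$ is not a
countable union of null sets. This replaces the density theorem, covariance
and continuity in $z$.
\item A single inequality gives the strong convergence of a maximizing
subsequence, with no cases for the weak limit. Existence is a by-product.
\end{itemize}
The original proof is itself short, and the saving lies in its steps and
prerequisites rather than in a new compactness mechanism. The scheme of
pointwise convergence, dominated convergence and the direct method is that
of~\cite{ST}, and goes back to \cite[Proposition~5.1]{NRT} for rank-one
windows. The splitting \eqref{eq:split} below is standard, and also occurs
inside the proof of \cite[Lemma~3.1]{ST}. The closing computation
\eqref{eq:norm} is the classical Radon--Riesz argument.

The second change removes all use of the topology and the group structure of
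phase space. The same lines therefore prove a statement about families of
compact operators over any measure space (Proposition~\ref{prop:general}).
It contains the linear concentration problems for Hilbert--Schmidt operators
that are handled separately in~\cite{ST}, by means of Weyl symbols.

We also simplify the partial converse of Theorem~\ref{thm:main}, called the
\textit{compactness barrier} in \cite[Section~5.2]{ST}.

\begin{prop}[Svela--Trapasso]\label{prop:barrier}
Let $p$ and $\Omega$ be as above. A bounded operator $S$ on $L^2(\rd)$ is
compact if and only if $J_S$ is sequentially weakly continuous and
$z\mapsto\alpha_z(S)$ is continuous in operator norm.
\end{prop}

The proof in~\cite{ST} shows that the distribution of the Gaussian vanishes
at infinity, and then invokes the operator version of Pitt's Tauberian
theorem \cite[Theorem~5.2]{LS21}. Ours works near a single point of phase
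space and needs only polarization.

Section~\ref{sec:prelim} fixes the notation and lists the textbook facts we
use. Theorem~\ref{thm:main} and its extension are proved in
Section~\ref{sec:existence}, and Proposition~\ref{prop:barrier} in
Section~\ref{sec:barrier}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Inner products are linear in the first entry, and $\wto$ denotes weak
convergence. We write $\|\cdot\|$ for the Hilbert space norm,
$\|\cdot\|_{\cB}$ for the operator norm, and $g\otimes h$ for the operator
$f\mapsto\langle f,h\rangle g$. The operators $\pi(z)$ are unitary and depend
strongly continuously on $z$. Hence $Q_Sf$ is measurable,
$|Q_Sf(z)|\le\|S\|_{\cB}\|f\|^2$, and the supremum in \eqref{Problem} is
finite.

\subsection{Hilbert space facts}
The following hold in every complex Hilbert space; see for
instance~\cite{Conway}.
\begin{itemize}
\item[(H1)] Weakly convergent sequences are bounded, and bounded sequences
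have weakly convergent subsequences.
\item[(H2)] A bounded operator is compact if and only if it maps weakly null
sequences to norm null sequences.
\item[(H3)] Every bounded operator $A$ satisfies the polarization identity
\[
  \langle Af,g\rangle
  =\frac14\sum_{k=0}^3 i^k\langle A(f+i^kg),f+i^kg\rangle.
\]
In particular, $A=0$ if $\langle Au,u\rangle=0$ for all $u$ in a dense subset
of the unit sphere.
\end{itemize}

\section{Existence results}\label{sec:existence}

\subsection{Compact windows}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $S=0$ is trivial, so let $S\ne0$. Write $J=J_S$,
$\Lambda=\Lambda_{p,\Omega}(S)$ and $A_z=\alpha_z(S)$. Each $A_z$ is
unitarily equivalent to $S$, hence compact and nonzero.

\medskip
\noindent\textbf{Step 1.} \emph{Weak continuity.}
Let $f_n\wto f$, so that $M=\sup_n\|f_n\|<\infty$ by (H1). For every $z$,
(H2) gives
\begin{equation}\label{eq:split}
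  Q_Sf_n(z)-Q_Sf(z)
  =\langle A_z(f_n-f),f_n\rangle+\langle A_zf,f_n-f\rangle\longrightarrow0.
\end{equation}
Since $|Q_Sf_n|\le M^2\|S\|_{\cB}$ and $|\Omega|<\infty$, dominated
convergence yields $J(f_n)\to J(f)$.

\medskip
\noindent\textbf{Step 2.} \emph{Positivity of $\Lambda$.}
Let $(u_k)$ be a dense sequence in the unit sphere. By (H3), the sets
$\{z\in\Omega:\langle A_zu_k,u_k\rangle\ne0\}$ cover $\Omega$. One of them has
positive measure, and for that $k$ we have $\Lambda\ge J(u_k)>0$.

\medskip
\noindent\textbf{Step 3.} \emph{Strong convergence.}
Take any unit vectors with $J(f_n)\to\Lambda$, and pass by (H1) to a
subsequence with $f_n\wto f$. Step~1 and homogeneity give
$\Lambda=J(f)\le\Lambda\|f\|^2$, so $\|f\|\ge1$ by Step~2. Therefore
\begin{equation}\label{eq:norm}
  \|f_n-f\|^2=1-2\operatorname{Re}\langle f_n,f\rangle+\|f\|^2
  \longrightarrow1-\|f\|^2\le0.
\end{equation}
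Thus $f_n\to f$ in norm, and $f$ is a unit vector with $J(f)=\Lambda$. This
proves (3), and (2) with it.
\end{proof}

\subsection{Families of compact operators}
Extensions of Theorem~\ref{thm:main} to weights and to other group
representations are pointed out in \cite[Remarks~3.3 and~3.4,
Appendix~B]{ST}. The proof above needs no representation at all. It does not
use the triangle inequality in $L^p$ either, so exponents below $1$ are
allowed.

\begin{prop}\label{prop:general}
Let $\cH\ne\{0\}$ be a separable complex Hilbert space, $(X,\mu)$ a measure
space, and $0<p<\infty$. Let $(A_x)_{x\in X}$ be compact operators on $\cH$
such that $x\mapsto\langle A_xf,f\rangle$ is measurable for every $f$, and
$\|A_x\|_{\cB}\le m(x)$ for some $m\in L^p(\mu)$. Then
\[
  J(f)=\left(\int_X|\langle A_xf,f\rangle|^p\dd\mu(x)\right)^{1/p}
\]
is sequentially weakly continuous and has a maximum on the unit sphere.
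Unless $A_x=0$ almost everywhere, every normalized maximizing sequence has a
subsequence converging in norm to a maximizer.
\end{prop}

\begin{proof}
The supremum of $J$ on the unit sphere is at most $\|m\|_{L^p}$. In Step~1,
use the majorant $M^2m(x)$. In Step~2, the measurable sets
$\{x:\langle A_xu_k,u_k\rangle\ne0\}$ have union $\{x:A_x\ne0\}$. If this
union is null, then $J\equiv0$. Otherwise one of the sets has positive
measure, and Step~3 applies unchanged.
\end{proof}

When $X$ is a single point, this is the classical fact that a compact
operator on a Hilbert space attains its numerical radius. The exponents
below $1$ allow us to treat linear problems as quadratic ones.

\begin{example}
Let $\mu(X)<\infty$, and let $(R_x)$ be a bounded, weakly measurable family
of nonzero vectors in $\cH$. The operators $A_x=R_x\otimes R_x$ satisfy
$\langle A_xf,f\rangle=|\langle f,R_x\rangle|^2$. If $\mu(X)>0$,
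Proposition~\ref{prop:general} with exponent $p/2$ gives all three
conclusions of Theorem~\ref{thm:main} for the functional
\[
  f\mapsto\left(\int_X|\langle f,R_x\rangle|^p\dd\mu(x)\right)^{1/p}.
\]
Now take $\cH=\cS^2$, the Hilbert--Schmidt class, and $0\ne S\in\cS^2$. The
choice $R_z=\alpha_z(S^*)$ gives the generalized Husimi function
$\langle T,R_z\rangle_{\cS^2}=\tr(T\alpha_z(S))$, and we recover the
existence part of \cite[Proposition~1.2]{ST}. The choice
$R_{(w,z)}=\pi(z)S\pi(w)^*$ gives the polarized Cohen class of
\cite[Section~6.2]{ST}. Both families have constant norm $\|S\|_{\cS^2}$, and
both are continuous in $\cS^2$ by finite-rank approximation.
\end{example}

\section{The compactness barrier}\label{sec:barrier}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
If $S$ is compact, $J_S$ is sequentially weakly continuous by
Theorem~\ref{thm:main}. The map
$z\mapsto\alpha_z(g\otimes h)=\pi(z)g\otimes\pi(z)h$ is norm continuous, and
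this passes to $S$ by finite-rank approximation.

Conversely, assume the two continuity properties. Choose $z_0$ such that
every neighborhood of $z_0$ meets $\Omega$ in positive measure. Such a point
exists, since otherwise countably many open sets, each meeting $\Omega$ in a
null set, would cover $\rdd$. Put $A=\alpha_{z_0}(S)$. For every
$\varepsilon>0$, the set
\[
  E=\{z\in\Omega:\|\alpha_z(S)-A\|_{\cB}<\varepsilon\}
\]
has positive measure, and
$|\langle Af,f\rangle|\le|Q_Sf(z)|+\varepsilon\|f\|^2$ for $z\in E$. Taking
$L^p$ averages over $E$, we obtain
\[
  |\langle Af,f\rangle|\le|E|^{-1/p}J_S(f)+\varepsilon\|f\|^2,
  \qquad f\in L^2(\rd).
\]
If $h_n\wto0$, then $J_S(h_n)\to0$ and $(h_n)$ is bounded. As $\varepsilon$
is arbitrary, it follows that $\langle Ah_n,h_n\rangle\to0$.

Now let $f_n\wto0$. The four sequences $h_n=f_n+i^kAf_n$, $0\le k\le3$, are
weakly null, so (H3) with $f=f_n$ and $g=Af_n$ gives $\|Af_n\|^2\to0$. By
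(H2) the operator $A$ is compact, and so is $S=\pi(z_0)^*A\pi(z_0)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cohen}
L.~Cohen, \emph{Generalized phase-space distribution functions},
J. Math. Phys. \textbf{7} (1966), 781--786.

\bibitem{Conway}
J.~B. Conway, \emph{A Course in Functional Analysis}, 2nd ed.,
Graduate Texts in Mathematics 96, Springer, 1990.

\bibitem{LS19}
F.~Luef and E.~Skrettingland, \emph{Mixed-state localization operators:
Cohen's class and trace class operators},
J. Fourier Anal. Appl. \textbf{25} (2019), 2064--2108.

\bibitem{LS21}
F.~Luef and E.~Skrettingland, \emph{A Wiener Tauberian theorem for operators
and functions}, J. Funct. Anal. \textbf{280} (2021), 108883.

\bibitem{NRT}
F.~Nicola, J.~L. Romero and S.~I. Trapasso, \emph{On the existence of
optimizers for time-frequency concentration problems},
Calc. Var. Partial Differential Equations \textbf{62} (2023);
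arXiv:2112.09675.

\bibitem{SST-W}
F.~Stra, E.~A.~T. Svela and S.~I. Trapasso, \emph{On the existence of
optimizers for nonlinear time-frequency concentration problems: the Wigner
distribution}, J. Math. Pures Appl. (2026).

\bibitem{SST-BJ}
F.~Stra, E.~A.~T. Svela and S.~I. Trapasso, \emph{On the existence of
optimizers for nonlinear time-frequency concentration problems: the
Born--Jordan distribution}, arXiv:2605.10535 (2026).

\bibitem{ST}
E.~A.~T. Svela and S.~I. Trapasso, \emph{A quantum harmonic analysis approach
to nonlinear time-frequency concentration}, arXiv:2605.28786 (2026).

\bibitem{Werner}
R.~Werner, \emph{Quantum harmonic analysis on phase space},
J. Math. Phys. \textbf{25} (1984), 1404--1411.

\end{thebibliography}

\end{document}
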